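\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[Single observer determination via collision times]{Determining a Lorentzian manifold from collision times seen by a single observer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35L71, 53C50}
\keywords{inverse problems, non-linear wave interaction, propagation of singularities, Lorentzian geometry}

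\begin{document}

\begin{abstract}
We give a short proof of a theorem of Nursultanov, Oksanen and Tzou: cubic waves recorded along one timelike curve determine the conformal structure of a causal diamond. The proof uses the first and third linearizations, propagation of singularities and local geometric optics. It relies on no earlier reconstruction theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kurylev, Lassas and Uhlmann \cite{KLU} discovered that the non-linear interaction of small waves reveals the conformal structure of the spacetime in which they travel. Their method was extended to general semilinear terms in \cite{LUW}, and versions using three waves instead of four were developed in \cite{CLOP,FLO}. In these works the waves are recorded in an open set. Tzou \cite{Tzou} showed that one world line is enough when the metric is ultrastatic, and Nursultanov, Oksanen and Tzou \cite{NOT} proved this for all globally hyperbolic metrics.

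The proof in \cite{NOT} linearizes the equation seven times and uses the symbol calculus of conormal and Lagrangian distributions to produce a three-to-one scattering relation. It then invokes the reconstruction theorem of \cite{FLO}, which in turn rests on that of \cite{KLU}. Here we replace this whole chain by a direct argument. Three linearizations suffice, and no analysis of cut points or caustics is needed.

The setting is that of \cite{NOT}. Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of signature $(-,+,+,+)$, written as $M=\R\times M_0$ with $g=\beta(-dt^2+\kappa)$. Let $\mu:[-1,1]\to M$ be a smooth future pointing timelike curve, let $-1<s^-<s^+<1$, and let $\Omega\subset\subset(0,\infty)\times M_0$ be an open set containing $\mu([s^-,s^+])$. For small $f\in C_c^\infty(\Omega)$, the problem
\begin{equation}\label{eq:wave}
\Box_g u+u^3=f,\qquad u|_{t<0}=0,
\end{equation}
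has a unique solution $u_f$ up to a time later than $\mu(1)$, and it can be differentiated with respect to $f$; see \cite[Section 2]{FLO}. We set
\[
Lf:=u_f\circ\mu,\qquad \D:=J^+(\mu(s^-))\cap J^-(\mu(s^+)).
\]

\begin{theorem}\label{thm:main}
The map $L$ determines the topological, differential and conformal structure of $\D$. More precisely, let $(\tilde M,\tilde g,\tilde\mu,\tilde\Omega)$ be a second configuration as above, and identify $\tilde\Omega$ with $\Omega$ by a diffeomorphism. If $Lf=\tilde Lf$ for all small $f\in C_c^\infty(\Omega)$, then there is a diffeomorphism $\Psi$ between neighbourhoods of $\D$ and $\tilde\D$ such that
\[
\Psi(\D)=\tilde\D,\qquad \Psi^*\tilde g=c\,g
\]
for a smooth function $c>0$. Moreover, $\Psi$ is the identity near $\mu([s^-,s^+])$.
\end{theorem}

We do not assume that $g$ and $\tilde g$ agree on $\Omega$. In \cite{NOT} the metric on $\Omega$ is used to design the sources.

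The strategy is as follows. For fixed $s$, the third derivative of $f\mapsto Lf(s)$ at zero is a trilinear form, and we study its Schwartz kernel on $\Omega^3$. Singularities of the kernel can be propagated in each of the three variables separately. This shows that a singularity requires three light rays to meet in $J^-(\mu(s))$, and a local computation at the meeting point gives a converse. As a result, $L$ tells us the earliest time at which the observer can see two given rays collide. These collision times identify the family of all rays through a point, and $\Psi$ is defined by matching the families.

Several ideas are borrowed. Multiple linearization, the earliest observation time, and the recovery of a conformal class from an open set of lightlike directions come from \cite{KLU}. That three nearly parallel lightlike covectors can produce a prescribed fourth one is used in \cite{CLOP,FLO}. The local computation combines Lax's geometric optics \cite{Lax} with Kuranishi's change of variables \cite[Section 2.1]{Hor71}. The geometric step is related to the rigidity of broken geodesics, proved in \cite{KLU10} for Riemannian manifolds and in \cite{Lar} for light rays that do not refocus. It is also related to Low's description of a point by the light rays through it; see \cite{BIL}. We use none of these reconstruction results. The standard facts that we need are stated in the next section.

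\section{Notation}

We write $\le$ and $\ll$ for the causal and chronological relations, and $x<y$ if $x\le y$ and $x\ne y$. The following can be found in \cite[Proposition 10.46 and Chapter 14]{ON} and \cite{BS}. The relation $\le$ is closed, $\ll$ is open, the sets $J^+(x)\cap J^-(y)$ are compact, and inextendible causal curves are properly embedded. Causally convex open sets form a base of the topology. Each of them is globally hyperbolic, and so is foliated by smooth spacelike Cauchy surfaces. Finally:
\begin{itemize}
\item[(C)] If a future pointing causal path from $x$ to $y$ is not a reparametrized lightlike geodesic, for instance if it has a corner, then $x\ll y$.
\end{itemize}

By a \emph{light line} we mean the image of an inextendible lightlike geodesic. Two distinct light lines are nowhere tangent, so their common points are isolated. We denote by $L^*M$ the non-zero lightlike covectors of both time orientations, and by $\pi:T^*M\to M$ the projection. A covector $\xi\in L^*M$ determines a light line through $\pi(\xi)$. To \emph{transport} $\xi$ means to parallel transport it along this line.

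For $\xi\in L^*M$, the \emph{ray} $\gamma_\xi$ is the part of this line that starts at $\pi(\xi)$ and runs to the future. We parametrize it affinely as $\gamma_\xi(r)$, $r\ge0$, with initial velocity $\pm\xi^\sharp$. If $\xi\ne0$ is not lightlike, we put $\gamma_\xi:=\{\pi(\xi)\}$. In both cases $\gamma_{c\xi}=\gamma_\xi$ as sets for $c\neq0$.

\begin{lemma}\label{lem:compact}
Let $q\in M$, let $\xi_k\to\xi$ in $T^*M\setminus0$, and let $y_k\in\gamma_{\xi_k}\cap J^-(q)$. Then a subsequence of $y_k$ converges to a point of $\gamma_\xi$. If the $\xi_k$ are lightlike and $y_k=\gamma_{\xi_k}(r_k)$, then a subsequence of $r_k$ converges in the domain of $\gamma_\xi$.
\end{lemma}

\begin{proof}
If infinitely many $\xi_k$ are not lightlike, the corresponding $y_k$ tend to $\pi(\xi)$. Otherwise $\xi$ is lightlike, and some $\gamma_\xi(R)$ lies outside the closed set $J^-(q)$. So does $\gamma_{\xi_k}(R)$ for large $k$, and hence $r_k<R$.
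\end{proof}

Let $Q$ be the retarded Green operator \cite{BGP,Bar}. If $E$ is compact and $f\in C^\infty(M)$ is supported in $J^+(E)$, then $Qf$ is the unique smooth solution of $\Box_gu=f$ supported in $J^+(E)$. It depends continuously on $f$ in $C^\infty(M)$, and $\supp Qf\subset J^+(\supp f)$. By uniqueness, $Q\Box_gf=f$ for $f\in C_c^\infty(M)$, and $Q$ commutes with restriction to a causally convex open set containing $E$.

Distributions are functionals on $C_c^\infty$, and $\pair{\Box_gu,f}=\pair{u,\Box_gf}$. Besides the basic calculus of pseudodifferential operators, we use two facts about wave front sets.
\begin{itemize}
\item[(W1)] \cite[Theorem 26.1.1]{Hor85} If $P$ is a differential operator with real principal symbol, then $\WF(u)\setminus\WF(Pu)$ lies in the characteristic set of $P$ and is invariant there under the Hamiltonian flow.
\item[(W2)] \cite[Proposition 1.3.2]{Dui} Let $\psi(x,\theta)$ be smooth, real and homogeneous of degree one in $\theta$. Suppose that $d_x\psi(x_0,\theta_0)$ is non-zero and not in $\WF(u)$. If $b\in C_c^\infty$ is supported close enough to $x_0$, then $\pair{u,be^{-i\psi(\cdot,\theta)}}$ decreases rapidly in a conic neighbourhood of $\theta_0$.
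\end{itemize}
We apply (W1) to $\Box_g$ acting on one factor of a product manifold. The flow then transports the covector in that factor and leaves the others fixed.

\section{The collision time}

\subsection{First and third order linearization}
For $p\in M$ define $G_p\in\mathcal D'(M)$ by $\pair{G_p,f}=Qf(p)$. Then
\[
\Box_gG_p=\delta_p,\qquad \supp G_p\subset J^-(p).
\]
For any $w\in\mathcal D'(M)$ supported in $J^-(p)$, the kernel theorem defines $K_w\in\mathcal D'(M^3)$ by
\begin{equation}\label{eq:K}
\pair{K_w,f_1\otimes f_2\otimes f_3}=\pair{w,Qf_1\,Qf_2\,Qf_3}.
\end{equation}
The right side makes sense because the supports meet in a compact set.

Take $f=\epsilon_1f_1+\epsilon_2f_2+\epsilon_3f_3$ with real $f_j\in C_c^\infty(\Omega)$, and let $p=\mu(s)$. Differentiating \eqref{eq:wave} gives
\[
\p_{\epsilon_1}Lf(s)|_{\epsilon=0}=\pair{G_p,f_1},\qquad
\p_{\epsilon_1}\p_{\epsilon_2}\p_{\epsilon_3}Lf(s)|_{\epsilon=0}=-6\pair{K_{G_p},f_1\otimes f_2\otimes f_3}.
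\]
From now on we assume that $L=\tilde L$, and mark the objects of the second configuration with a tilde. We obtain
\begin{equation}\label{eq:data}
G_{\mu(s)}=\tilde G_{\tilde\mu(s)}\ \text{ on }\Omega,\qquad
K_{G_{\mu(s)}}=\tilde K_{\tilde G_{\tilde\mu(s)}}\ \text{ on }\Omega^3.
\end{equation}
Nothing else about $L$ will be used.

\subsection{Restriction to a diamond}
Choose $s_0<s^-$ and $s_1>s^+$ with $\mu([s_0,s_1])\subset\Omega$. Since $\Box_gG_p=\delta_p$, the set $\WF(G_p)$ contains every non-zero covector at $p$, and only lightlike covectors elsewhere. Hence \eqref{eq:data} implies that $\tilde\mu=\mu$ on $[s_0,s_1]$.

The open diamond $I^+(\mu(s_0))\cap I^-(\mu(s_1))$ is connected and causally convex, and it contains $\D$. We replace $M$ by this diamond, and $\tilde M$ by the corresponding one. We replace $\Omega$ by the component containing $\mu((s_0,s_1))$ of its intersection with both diamonds. As $Q$ commutes with restriction, \eqref{eq:data} remains true for $s\in(s_0,s_1)$.

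Now $\Omega$ is connected, and every $y\in M$ satisfies $\mu(s)\ll y$ for $s$ near $s_0$ and $y\ll\mu(s)$ for $s$ near $s_1$. We shall construct $\Psi$ on all of $M$.

\subsection{Observation and collision times}
The \emph{observation time} of $y\in M$ is
\[
T(y):=\min\{s\in(s_0,s_1): y\le\mu(s)\}.
\]
We have $\{T\le s\}=J^-(\mu(s))$ and $\{T<s\}=I^-(\mu(s))$. Thus $T$ is continuous, and non-decreasing along future pointing causal curves. By (C), some light line contains both $y$ and $\mu(T(y))$. We call $y$ \emph{regular} if there is only one such line.

\begin{lemma}\label{lem:T}
A ray that misses $\mu(s)$ contains at most one point with $T=s$. The regular points are dense in $M$.
\end{lemma}

\begin{proof}
Suppose that $z<z'$ lie on a ray and $T(z)=T(z')=s$. Follow the ray from $z$ to $z'$, and continue along a causal path to $\mu(s)$. Since $z\not\ll\mu(s)$, this path is a lightlike geodesic by (C). So the ray contains $\mu(s)$.

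Next, let $y$ be a point off the curve $\mu$, and let $\ell$ be a light line through $y$ and $p=\mu(T(y))$. Any $y'\in\ell$ with $y<y'<p$ has $T(y')=T(y)$. A second light line through $y'$ and $p$ would give a causal path from $y$ to $p$ with a corner, contradicting $y\not\ll p$. Hence all such $y'$ are regular.
\end{proof}

\begin{definition}
The \emph{collision time} of $\xi_1,\xi_2\in T^*\Omega\setminus0$ is
\[
\Theta(\xi_1,\xi_2):=\min\{T(y):y\in\gamma_{\xi_1}\cap\gamma_{\xi_2}\},
\]
with $\Theta(\xi_1,\xi_2)=\infty$ if the intersection is empty.
\end{definition}

The minimum is attained at the first common point. By Lemma \ref{lem:compact}, the set $\{\Theta\le s\}$ is closed for each $s\in(s_0,s_1)$.

\begin{proposition}\label{prop:collision}
The following hold.
\begin{enumerate}
\item[(i)] For $\xi\in T^*\Omega\setminus0$ and $s\in(s_0,s_1)$, we have $\mu(s)\in\gamma_\xi$ if and only if $\mu(s)\in\tilde\gamma_\xi$.
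\item[(ii)] The metrics $g$ and $\tilde g$ have the same set $L^*\Omega$ of lightlike covectors over $\Omega$.
\item[(iii)] $\Theta=\tilde\Theta$ on $L^*\Omega\times L^*\Omega$.
\end{enumerate}
\end{proposition}

We prove this in Sections \ref{sec:nec}--\ref{sec:coll}, and deduce Theorem \ref{thm:main} from it in Section \ref{sec:geom}.

\section{Necessary condition for a singularity}\label{sec:nec}

\begin{lemma}\label{lem:prop}
Let $X$ be a manifold, possibly a point, and let $u\in\mathcal D'(M\times X)$ be supported in $J^-(p)\times X$. If $(\xi,\zeta)\in\WF(u)$ and $\xi\ne0$, then $(\eta,\zeta)\in\WF(\Box_gu)$ for some $\eta$ with $\pi(\eta)\in\gamma_\xi$.
\end{lemma}

\begin{proof}
If $\xi$ is not lightlike, we can take $\eta=\xi$ by (W1). Otherwise $\gamma_\xi$ leaves $J^-(p)$, so the bicharacteristic over $\gamma_\xi$ leaves $\WF(u)$. By (W1) it meets $\WF(\Box_gu)$.
\end{proof}

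\begin{proposition}\label{prop:nec}
Let $\supp w\subset J^-(p)$. If $(\xi_1,\xi_2,\xi_3)\in\WF(K_w)$ and each $\xi_j$ is non-zero, then $\gamma_{\xi_1}$, $\gamma_{\xi_2}$ and $\gamma_{\xi_3}$ have a common point in $\supp w$.
\end{proposition}

\begin{proof}
For $j=0,1,2,3$, define $K^j$ as in \eqref{eq:K}, but with $Q$ applied only to the first $j$ functions. Each $K^j$ is supported in $J^-(p)^3$. Since $Q\Box_gf=f$, applying $\Box_g$ in the $j$th variable to $K^j$ gives $K^{j-1}$. Starting from $K^3=K_w$, three applications of Lemma \ref{lem:prop} produce $(\eta_1,\eta_2,\eta_3)\in\WF(K^0)$ with $\pi(\eta_j)\in\gamma_{\xi_j}$. But $K^0$ is supported in $\{(y,y,y):y\in\supp w\}$.
\end{proof}

\section{Sufficient condition}

For the converse we test the kernels against oscillating sources. These are needed only in a small neighbourhood of one point.

\begin{lemma}\label{lem:GO}
For each $y\in M$ there are a coordinate neighbourhood $U$ of $y$ and a smooth real function $\phi(x,\eta)$ on $U\times L_y^*M$, homogeneous of degree one in $\eta$, with the following properties.
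\begin{enumerate}
\item[(a)] If $x\in U$ lies on the light line of $\eta$, then $d_x\phi(x,\eta)$ is the transport of $\eta$ to $x$. In particular, $d_x\phi(y,\eta)=\eta$.
\item[(b)] For $b\in C_c^\infty(U)$ we have $Q(be^{-i\phi})=ae^{-i\phi}$ on $U$, where $a(x,\eta)$ is a classical symbol of order $-1$. If $b\ge0$, and $b(x)>0$ at some $x<y$ on the light line of $\eta$, then $a$ is elliptic at $(y,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates $(t,x')$ centred at $y$ in which $g=\beta(-dt^2+\kappa)$, and write $\eta=(\tau,\eta')$. Solve
\[
\p_t\phi=\operatorname{sgn}(\tau)\,|d_{x'}\phi|_\kappa,\qquad \phi|_{t=0}=x'\cdot\eta'.
\]
The set of directions $\eta$ is compact. Hence there is one causally convex neighbourhood $U$ on which all these solutions exist and $d_x\phi\ne0$. The maximal integral curves of $\nabla\phi$ are inextendible lightlike geodesics of $U$, along which $d_x\phi$ is parallel. This gives (a).

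With the first order operator $Y=2\nabla\phi+\Box_g\phi$ we have $\Box_g(ae^{-i\phi})=(\Box_ga-iYa)e^{-i\phi}$. Solve the transport equations
\[
Ya_1=ib,\qquad Ya_{k+1}=-i\Box_ga_k,
\]
with zero data on a spacelike Cauchy surface of $U$ that lies before $\supp b$. Each integral curve crosses this surface once and transversally. So $a_k$ is smooth, homogeneous of degree $-k$, and supported in $J^+(\supp b)$.

Let $a'\sim\sum a_k$ be an asymptotic sum, also supported in $J^+(\supp b)$. The error $\Box_g(a'e^{-i\phi})-be^{-i\phi}$ decreases rapidly in $\eta$ with all derivatives. By continuity, so does its image under the Green operator of $U$. Therefore $a-a'\in S^{-\infty}$. Finally, $a_1(y,\eta)$ is $\pm i$ times the integral of $b$, against a positive weight, over the part of the light line before $y$. This gives (b).
\end{proof}

We first recover a well known description of the singularities of $G_p$.

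\begin{lemma}\label{lem:G}
$\WF(G_p)=\{\xi\in T^*M\setminus0:p\in\gamma_\xi\}$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{lem:prop}, and we already know that $\WF(G_p)$ contains all non-zero covectors at $p$. Suppose that $p\in\gamma_\xi$ and $p\ne\pi(\xi)$, but $\xi\notin\WF(G_p)$. Let $\eta$ be the transport of $\xi$ to $p$. Apply Lemma \ref{lem:GO} at $y=p$, and choose $x\in U\cap\gamma_\xi$ with $x<p$. By (W1), $d_x\phi(x,\eta)\notin\WF(G_p)$. By (W2), for a bump function $b\ge0$ at $x$,
\[
|a(p,\lambda\eta)|=|\pair{G_p,be^{-i\phi(\cdot,\lambda\eta)}}|
\]
decreases rapidly as $\lambda\to\infty$. This contradicts the ellipticity of $a$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\supp w\subset J^-(p)$ and $\xi_1,\xi_2,\xi_3\in L^*M$. Suppose that
\[
\gamma_{\xi_1}\cap\gamma_{\xi_2}\cap J^-(p)=\{y\},\qquad y\in\gamma_{\xi_3},\qquad y\ne\pi(\xi_j)\quad(j=1,2,3).
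\]
Let $\eta_j$ be the transport of $\xi_j$ to $y$. If $\eta_0:=\eta_1+\eta_2+\eta_3$ belongs to $\WF(w)$, then $(\xi_1,\xi_2,\xi_3)\in\WF(K_w)$.
\end{proposition}

\begin{proof}
We assume that $(\xi_1,\xi_2,\xi_3)\notin\WF(K_w)$, and show that $\eta_0\notin\WF(w)$. Take $U$ and $\phi$ from Lemma \ref{lem:GO}.

\emph{Step 1: the phase.} The covectors $\eta_1$ and $\eta_2$ are not parallel, for otherwise their rays would share a segment before $y$. So the tangent spaces $\eta_1^\perp$ and $\eta_2^\perp$ of the light cone span $T_y^*M$, and the sum map $(L_y^*M)^3\to T_y^*M$ is a submersion at $(\eta_1,\eta_2,\eta_3)$. Choose a local right inverse, restrict it to a sphere through $\eta_0$, and extend by homogeneity. This gives smooth maps $\eta_j(\theta)\in L_y^*M$, homogeneous of degree one on a conic neighbourhood $\Gamma$ of $\eta_0$, with $\sum_j\eta_j(\theta)=\theta$ and $\eta_j(\eta_0)=\eta_j$. Set
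\[
\Phi(x,\theta):=\sum_{j=1}^3\phi(x,\eta_j(\theta)),\qquad\text{so that}\quad d_x\Phi(y,\theta)=\theta.
\]
By Taylor's formula, for $x,z$ near $y$,
\begin{equation}\label{eq:kuranishi}
\Phi(x,\theta)-\Phi(z,\theta)=(x-z)\cdot\Xi(x,z,\theta),\qquad \Xi(y,y,\theta)=\theta,
\end{equation}
where $\Xi$ is smooth and homogeneous of degree one in $\theta$. After shrinking $\Gamma$, there is a neighbourhood $V\subset U$ of $y$ such that $\theta\mapsto\Xi(x,z,\theta)$ is a diffeomorphism of $\Gamma$ onto its image for all $x,z\in V$.

\emph{Step 2: localization.} Choose $x_j\in U\cap\gamma_{\xi_j}$ with $x_j<y$, and let $\xi_j'=d_x\phi(x_j,\eta_j)$ be the transport of $\xi_j$ to $x_j$. Choose $\chi\in C_c^\infty(V)$, equal to one near $y$, whose support misses the three segments from $\pi(\xi_j)$ to $x_j$.

By Proposition \ref{prop:nec}, $(\xi_1,\xi_2,\xi_3)$ is not in $\WF(K_{(1-\chi)w})$. Hence it is not in $\WF(K_{\chi w})$ either. The distribution $K_{\chi w}$ solves the homogeneous wave equation in the $j$th variable as long as that variable stays outside $\supp\chi$. Applying (W1) in one variable at a time, we get
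\begin{equation}\label{eq:moved}
(\xi_1',\xi_2',\xi_3')\notin\WF(K_{\chi w}).
\end{equation}

\emph{Step 3: testing.} Let $b_j\ge0$ be bump functions at $x_j$ with small supports, and put $f_j=b_je^{-i\phi(\cdot,\eta_j(\theta))}$. By Lemma \ref{lem:GO},
\begin{equation}\label{eq:test}
\pair{K_{\chi w},f_1\otimes f_2\otimes f_3}=\pair{w,\chi A(\cdot,\theta)e^{-i\Phi(\cdot,\theta)}},
\end{equation}
where $A$ is a symbol of order $-3$ that is elliptic at $(y,\eta_0)$. By \eqref{eq:moved} and (W2) on $M^3$, the left side decreases rapidly in a conic neighbourhood $\Gamma'\subset\Gamma$ of $\eta_0$.

Let $\rho(\theta)$ be a symbol of order zero that is elliptic at $\eta_0$, vanishes near the origin, and is supported in a closed subcone of $\Gamma'$. Define
\[
Pv(x):=\chi(x)\int e^{i\Phi(x,\theta)}\rho(\theta)\,\pair{v,\chi A(\cdot,\theta)e^{-i\Phi(\cdot,\theta)}}\,d\theta .
\]
The rapid decay of \eqref{eq:test} shows that $Pw$ is smooth. The kernel of $P$ has the phase \eqref{eq:kuranishi}. Changing variables from $\theta$ to $\Xi$, we see that $P$ is a pseudodifferential operator, with principal symbol $(2\pi)^4\rho(\theta)A(y,\theta)$ at $y$. Thus $P$ is elliptic at $\eta_0$, and $\eta_0\notin\WF(w)$.
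\end{proof}

\section{Determination of the collision time}\label{sec:coll}

\begin{proof}[Proof of Proposition \ref{prop:collision}]
Part (i) follows from \eqref{eq:data} and Lemma \ref{lem:G}. For the other parts we show that
\begin{equation}\label{eq:ineq}
\tilde\Theta(\xi_1,\xi_2)\le\Theta(\xi_1,\xi_2)\qquad\text{whenever $\xi_1,\xi_2\in T^*\Omega$ are lightlike for $g$.}
\end{equation}
We may assume that the rays $\gamma_{\xi_1}$ and $\gamma_{\xi_2}$ meet. Let $y$ be their first common point, and put $s=T(y)$ and $p=\mu(s)$. We must show that $\tilde\Theta(\xi_1,\xi_2)\le s$.

\textbf{Case 1.} Neither ray contains the initial point of the other. If both rays contain $p$, then so do $\tilde\gamma_{\xi_1}$ and $\tilde\gamma_{\xi_2}$ by (i), and we are done. Otherwise Lemma \ref{lem:T} gives
\[
\gamma_{\xi_1}\cap\gamma_{\xi_2}\cap J^-(p)=\{y\}.
\]
Choose $\eta_0\in L_y^*M$ with $p\in\gamma_{\eta_0}$. Then $\eta_0\in\WF(G_p)$ by Lemma \ref{lem:G}.

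The transports $\eta_1,\eta_2$ of $\xi_1,\xi_2$ to $y$ are not parallel. After relabelling, we may therefore assume that $\eta_1$ is not parallel to $\eta_0$. Write $h_{jk}=g(\eta_j,\eta_k)$. Lightlike covectors are orthogonal only if they are parallel, so $h_{01}\ne0$ and $h_{12}\ne0$. For large $c_1$ set
\[
c_2:=\frac{c_1h_{01}}{c_1h_{12}-h_{02}}\ne0,\qquad \eta_3:=\eta_0-c_1\eta_1-c_2\eta_2 .
\]
Then $g(\eta_3,\eta_3)=2(c_1c_2h_{12}-c_1h_{01}-c_2h_{02})=0$. As $c_1\to\infty$, the number $c_2$ stays bounded and $-\eta_3/c_1\to\eta_1$. Hence, for large $c_1$, we can transport $\eta_3$ to the past to a covector $\xi_3$ based in $\Omega\setminus\{y\}$, close to $\pi(\xi_1)$.

Proposition \ref{prop:suff} gives $(c_1\xi_1,c_2\xi_2,\xi_3)\in\WF(K_{G_p})$. By \eqref{eq:data}, this triple also lies in $\WF(\tilde K_{\tilde G_p})$. By Proposition \ref{prop:nec} on $\tilde M$, the sets $\tilde\gamma_{\xi_1}$ and $\tilde\gamma_{\xi_2}$ meet in the causal past of $p$. That is, $\tilde\Theta(\xi_1,\xi_2)\le s$.

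\textbf{Case 2.} The general case. If the two light lines coincide, rotate one of them slightly about $y$. Then move each initial point slightly to the past along its own line, so that it avoids the other line. In this way $(\xi_1,\xi_2)$ is a limit of pairs as in Case 1 whose rays pass through $y$. These pairs satisfy $\tilde\Theta\le\Theta\le s$. Since $\{\tilde\Theta\le s\}$ is closed, \eqref{eq:ineq} follows.

Now suppose that $\xi_1\in T^*\Omega$ is lightlike for $g$ but not for $\tilde g$. Transport it a short distance to the future along $\gamma_{\xi_1}$, to a covector $\xi_2$ that is still not lightlike for $\tilde g$. Then $\Theta(\xi_1,\xi_2)<\infty$, whereas $\tilde\gamma_{\xi_1}$ and $\tilde\gamma_{\xi_2}$ are two different points. This contradicts \eqref{eq:ineq}. Exchanging the two configurations, we obtain (ii) and then (iii).
\end{proof}

\section{Determination of the conformal structure}\label{sec:geom}

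For $y\in M$ and $\tilde y\in\tilde M$ we set
\[
\cR_y:=\{\xi\in L^*\Omega:y\in\gamma_\xi\},\qquad
\tilde\cR_{\tilde y}:=\{\xi\in L^*\Omega:\tilde y\in\tilde\gamma_\xi\}.
\]
Since $\Omega$ is open, the directions at $y$ of the rays in $\cR_y$ form an open subset of the light cone. Moreover, each $\xi\in\cR_y$ extends to a smooth map
\begin{equation}\label{eq:family}
z\mapsto\xi(z)\in\cR_z,\qquad \xi(y)=\xi,
\end{equation}
defined for $z$ near $y$. To see this, extend the transport of $\xi$ to $y$ to a lightlike covector field, and flow it back by a fixed affine parameter.

\begin{lemma}\label{lem:aux}
Given light lines $\ell_1,\dots,\ell_m$ through $y$, there is $\zeta\in\cR_y$ such that $\gamma_\zeta$ lies on none of them and meets none of them before $y$. In particular, $\cR_y\neq\emptyset$, and $\cR_y=\cR_{y'}$ implies $y=y'$.
\end{lemma}

\begin{proof}
The lines have codimension three, so $\Omega\setminus\bigcup\ell_i$ is connected and dense in $\Omega$. It meets the disjoint open sets $I^-(y)$ and $M\setminus J^-(y)$, because $\mu$ does. It therefore contains a point $x\in J^-(y)\setminus I^-(y)$. By (C) there is $\zeta\in\cR_y$ based at $x$. If $\gamma_\zeta$ met $\ell_i$ at a point $z<y$, then switching to $\ell_i$ at $z$ would give a causal path from $x$ to $y$ with a corner. This contradicts $x\not\ll y$.

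It follows that $y$ is the first point common to all the rays in $\cR_y$. Hence $\cR_y$ determines $y$.
\end{proof}

We say that $\tilde y$ \emph{covers} $y$ if $\tilde T(\tilde y)=T(y)$ and $\cR_y\subset\tilde\cR_{\tilde y}$. The same term is used with $M$ and $\tilde M$ exchanged, and each statement below has a symmetric version.

\begin{lemma}\label{lem:limit}
Suppose that $y_k\to y$ and that $\tilde y_k$ covers $y_k$. Then $\tilde y_k$ has a convergent subsequence, and the limit of any such subsequence covers $y$.
\end{lemma}

\begin{proof}
Let $\xi\in\cR_y$, and extend it as in \eqref{eq:family}. Fix $s\in(T(y),s_1)$. For large $k$, the point $\tilde y_k$ lies on $\tilde\gamma_{\xi(y_k)}$ and in the causal past of $\mu(s)$. By Lemma \ref{lem:compact}, a convergent subsequence exists and every limit lies on $\tilde\gamma_\xi$. The observation times agree by continuity.
\end{proof}

\begin{proposition}\label{prop:homeo}
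There is a homeomorphism $\Psi:M\to\tilde M$ such that $\tilde\cR_{\Psi(y)}=\cR_y$ for all $y\in M$. It is the identity on $\Omega$.
\end{proposition}

\begin{proof}
Let $y$ be regular, let $s=T(y)$, and let $\ell_0$ be the light line through $y$ and $\mu(s)$. If $\zeta\in\cR_y$ and $\gamma_\zeta\not\subset\ell_0$, then $\gamma_\zeta$ misses $\mu(s)$. So does $\tilde\gamma_\zeta$, by Proposition \ref{prop:collision}(i). By Lemma \ref{lem:T}, each of these two rays has at most one point with observation time $s$.

Use Lemma \ref{lem:aux} to fix $\xi_*\in\cR_y$ with $\gamma_{\xi_*}\not\subset\ell_0$. Given any $\xi\in\cR_y$, apply that lemma to $\ell_0$ and the light lines of $\xi_*$ and $\xi$. The resulting $\zeta$ satisfies
\[
\Theta(\zeta,\xi_*)=\Theta(\zeta,\xi)=s.
\]
By Proposition \ref{prop:collision}(iii), $\tilde\gamma_\zeta$ meets both $\tilde\gamma_{\xi_*}$ and $\tilde\gamma_\xi$ at points with $\tilde T=s$. These must be one and the same point $\tilde y$. It does not depend on $\xi$, being the only point of $\tilde\gamma_{\xi_*}$ with $\tilde T=s$. Thus $\tilde y$ covers $y$.

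Regular points are dense, so by Lemma \ref{lem:limit} every point of $M$ is covered. By symmetry, so is every point of $\tilde M$. In particular, the point $\tilde y$ above is covered by some $y'\in M$. Then $y'\in\gamma_{\xi_*}$ and $T(y')=s$, which forces $y'=y$. Hence $y$ and $\tilde y$ cover each other.

By density again, and by Lemma \ref{lem:limit} applied in both directions, every $y\in M$ has a partner $\Psi(y)\in\tilde M$ such that the two cover each other. Partners have the same set of rays, so they are unique by Lemma \ref{lem:aux}. By symmetry $\Psi$ is a bijection. If $y_k\to y$, then by Lemma \ref{lem:limit} every subsequence of $\Psi(y_k)$ has a further subsequence converging to a partner of $y$. So $\Psi$ is continuous, and likewise $\Psi^{-1}$.

Finally, if $y\in\Omega$ is regular, we may choose $\xi_*$ to be based at $y$. Then $y\in\tilde\gamma_{\xi_*}$ and $\tilde T(y)=\tilde\Theta(\xi_*,\xi_*)=\Theta(\xi_*,\xi_*)=s$, so $\Psi(y)=y$. By continuity, $\Psi$ is the identity on $\Omega$.
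\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\Psi$ is smooth near a given point $y$. By Lemma \ref{lem:aux} on $\tilde M$, there are $\xi_1,\xi_2\in\tilde\cR_{\Psi(y)}=\cR_y$ whose rays in $\tilde M$ are not tangent at $\Psi(y)$. Extend them as in \eqref{eq:family}. For $z$ near $y$ there are unique $r_1(z),r_2(z)\ge0$ such that
\[
\Psi(z)=\tilde\gamma_{\xi_1(z)}(r_1(z))=\tilde\gamma_{\xi_2(z)}(r_2(z)).
\]
The functions $r_j$ are continuous, by Lemma \ref{lem:compact} and the continuity of $\Psi$. In coordinates near $\Psi(y)$, they solve the smooth system
\[
\tilde\gamma_{\xi_1(z)}(r_1)-\tilde\gamma_{\xi_2(z)}(r_2)=0,
\]
whose Jacobian with respect to $(r_1,r_2)$ has rank two. The implicit function theorem, applied to two of the four equations, shows that $r_1$ and $r_2$ are smooth. Hence $\Psi$ is smooth, and by symmetry it is a diffeomorphism.

The identity $\tilde\cR_{\Psi(z)}=\cR_z$ means that $\Psi$ maps $\gamma_\xi$ onto $\tilde\gamma_\xi$ for each $\xi\in L^*\Omega$. So at every $y\in M$, the quadratic form $\Psi^*\tilde g$ vanishes on a non-empty open subset of the light cone of $g$. By analyticity it vanishes on the whole cone, and is therefore a multiple $c(y)$ of $g$. Comparing signatures gives $c>0$, and $c$ is smooth because both metrics are.

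The conformal map $\Psi$ fixes the curve $\mu$, which is future pointing for both metrics. As $M$ is connected, $\Psi$ preserves the time orientation, and hence the causal relation. Therefore $\Psi(\D)=\tilde\D$.
\end{proof}

\end{document}
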